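\documentclass{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ball}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Rad}{\mathfrak R^{\mathrm{ad}}}
\newcommand{\Robl}{\mathfrak R^{\mathrm{obl}}}
\newcommand{\Rann}{\mathfrak R^{\mathrm{ann}}}

\title{Minimax regret for linear bandits with changing action sets:\\ exact asymptotics}
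\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stochastic linear bandit in $\R^d$ with action sets that change from round to round, and we determine its minimax regret to leading order, constant included.
If the action sets may depend on the past, the minimax regret over $T$ rounds is $(1+o(1))(d-1)\sqrt{T\log(T/d^2)}$ as $T/d^2\to\infty$, uniformly in $d\ge2$.
When $d$ and $T/d^2$ both diverge, at any relative speed, the same formula holds for action sets fixed before the game, and the regret drops by a factor of exactly $\sqrt2$ if these sets are also disclosed in advance.
The upper bounds are attained by an explicit policy based on two levels of exponential weights.
The lower bounds come from a quadratic game whose curvature grows geometrically in time.
\end{abstract}

\tableofcontents

\section{Introduction}

In sequential decision making, a learner acts on a system that it knows only through the outcomes of its own past actions.
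The price of this ignorance is the regret, that is, the difference between the reward of a fully informed player and the reward actually collected.
The analysis of a model usually starts with the order of growth of the minimax regret.
A finer question is whether this quantity, once normalised, has a limit, and what the limit is.
For prediction with $N$ experts and losses in $[0,1]$ the answer is classical: the regret behaves like $\sqrt{(T/2)\log N}$ when first $T$ and then $N$ become large \cite{CFH}.
With bandit feedback such answers are rare, because they require the exact rate at which regret can be exchanged for information.

\smallskip

The basic model of a bandit with side information is the linear one \cite{ABL,Auer}, see also \cite[Ch.~19]{LS20}.
In round $t$ the learner is shown a set $\cA_t$ of vectors in the unit ball of $\R^d$. It picks $A_t\in\cA_t$ and receives $\ip{A_t}{\theta}$ plus a $1$-sub-Gaussian noise, where $\theta$ is an unknown vector of the unit ball.
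There are several versions of the model, according to how the sets are produced. In order of increasing difficulty they are
\[
\boxed{\text{constant}}\ \longrightarrow\ \boxed{\text{announced}}\ \longrightarrow\ \boxed{\text{oblivious}}\ \longrightarrow\ \boxed{\text{adaptive}}\ .
\]
In the first version $\cA_t$ does not depend on $t$. In the second it does, but the whole sequence is known from the start.
In the third the sequence is fixed beforehand and revealed one set at a time. In the last, $\cA_t$ may depend on everything that happened before round $t$.
We are concerned with the last three versions. What is their minimax regret, exactly, and which of the arrows between them have a cost?

\smallskip

The order of growth has been studied at length.
Dani, Hayes and Kakade \cite{DHK08} and Rusmevichientong and Tsitsiklis \cite{RT} identified the scale $d\sqrt T$ up to logarithms.
For a constant action set no logarithm is needed, as recently shown by Wang \cite{Wang} and Gopalan \cite{Gop}.
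For adaptive sets, Abbasi-Yadkori, P\'al and Szepesv\'ari \cite{APS} proved the bound $O(d\sqrt T\log T)$.
The works closest to ours are those of Li, Wang and Zhou \cite{LWZ}, who showed that changing sets force a regret $\Omega(d\sqrt{T\log T})$, and of Li, Wang, Chen and Zhou \cite{LWCZ}, who matched this for oblivious sets up to powers of $\log\log T$.

The order $d\sqrt{T\log T}$ is also within reach of general methods for classes of finite entropy \cite{Zhang,XZ}, and we do not claim it as new.
In particular, the information ratio of Russo and Van Roy \cite{RVR}, combined with quantisation \cite{DVR}, gives explicit Bayesian bounds of this order, and minimax duality \cite{LS19} is a standard way to pass to the worst case.
These arguments count $d$ directions of uncertainty, and they give no lower bound.

As for the last arrow of the diagram, Jin \cite{Jin} has shown that it can be expensive: with $d$ actions per round, adaptivity raises the regret by a factor $d^{1/4}$, up to logarithms.
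To our knowledge, the leading constant for changing action sets has not been identified in any dimension $d\ge2$, nor in the limit $d\to\infty$.

\smallskip

Here we identify it, placing no restriction on the number of actions. Write $L=\log(T/d^2)$.
For adaptive sets we prove that the minimax regret satisfies
\begin{equation}\label{intro1}
\Rad(d,T)=(d-1)\sqrt{TL}+O\big(d\sqrt{T\log L}\big),
\end{equation}
with an absolute implied constant (Theorem \ref{t:ad}). In particular $\Rad(d,T)/\sqrt{T\log T}\to d-1$ for every fixed $d\ge2$.
For oblivious and announced sets we prove that
\begin{equation}\label{intro2}
\Robl(d,T)\sim d\sqrt{TL},\qquad \Rann(d,T)\sim d\sqrt{TL/2}
\end{equation}
as $d$ and $L$ tend to infinity, in any order or simultaneously (Theorem \ref{t:obl}).
Thus in high dimension adaptivity costs nothing to leading order, while not knowing the future sets costs a factor $\sqrt2$.

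\smallskip

The upper bounds take the form $\sqrt{2(d-1)T\log N}$, where $N$ is the size of a family of experts containing a nearly optimal one.
We use exponential weights over experts \cite{ACFS} with a linear estimator \cite{DHK07}, centred at a running prediction as in \cite{HK}, and with exploration by an optimal design \cite{KW,BCK}.
Two difficulties stand between this scheme and the sharp constant.

The first is that exploration normally costs as much as the main term. We make it negligible by exploring only among the actions that survive a confidence test of the kind used in \cite{Auer,APS}.
The second is that the variance of the estimator is $d$ rather than $d-1$.
Here the key observation is that the surviving actions have almost equal rewards, so that their covariance matrix has a small eigenvalue.
Along the corresponding eigenvector a rough guess of $\theta$ can replace the estimate.
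The guess is learned at a slower rate by a second level of weights, nested as in \cite{MMRZ}.

For the lower bounds the action sets are paraboloids whose size grows geometrically.
Geometrically growing features were introduced in \cite{LWZ}, and the balance between exploration and posterior variance on a curved set goes back to \cite{RT}.
To avoid losing a constant, one must prevent the learner from getting information for free.
An adaptive opponent does so by centring the paraboloid at the posterior mean.
For the other two opponents we show that the free information is essentially confined to a bounded number of directions.

\smallskip

Section 2 fixes the notation and gathers the tools. Section 3 contains the model and the main results.
The upper bound is proved in Section 4. The lower bounds are proved in Section 5, which ends with the proofs of the two theorems.
Some covering estimates are deferred to the Appendix.

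\section{Notation and preliminaries}

Throughout, $d\ge2$ and $T$ are integers, and
\[
k:=d-1,\qquad L:=\log(T/d^2),\qquad\text{so that}\quad Te^{-L}=d^2,\quad Te^{-L/2}=d\sqrt T.
\]
We always assume that $L$ exceeds a sufficiently large absolute constant $L_0$. The letter $C$ denotes absolute constants, which may differ between occurrences.
The Euclidean norm is $|\cdot|$ and the closed unit ball of $\R^d$ is $\Ball$.
For a positive semidefinite matrix $S$ we write $\|x\|_S^2=\ip{x}{Sx}$, and $S^+$ is the pseudo-inverse.
A chi-square variable with $k$ degrees of freedom is denoted by $\chi_k^2$.

\subsection{Confidence ellipsoids and designs}

Let $\theta\in\Ball$, let $A_t\in\Ball$ be chosen sequentially, and let $Y_t=\ip{A_t}{\theta}+\xi_t$. Assume that $\E[e^{s\xi_t}\mid\text{past},A_t]\le e^{s^2/2}$ for all $s\in\R$. Put
\begin{equation}\label{ridge}
V_t:=dI+\sum_{s<t}A_sA_s^\top,\qquad \hat\theta_t:=V_t^{-1}\sum_{s<t}Y_sA_s,\qquad \beta:=2\sqrt{dL}.
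\end{equation}

\begin{lemma}\label{l:conf}
With probability at least $1-e^{-L}$ we have $\|\hat\theta_t-\theta\|_{V_t}\le\beta$ for all $t\le T$.
Moreover, $\sum_{t\le T}\|A_t\|^2_{V_t^{-1}}\le4dL$ surely.
\end{lemma}

\begin{proof}
By \cite[Thm.~2]{APS}, with probability at least $1-e^{-L}$ and for all $t$,
\[
\|\hat\theta_t-\theta\|_{V_t}\le\sqrt{2L+\log\det(V_t/d)}+\sqrt d .
\]
The inequality of arithmetic and geometric means gives $\log\det(V_t/d)\le d\log(1+T/d^2)\le d(L+1)$ for $t\le T+1$. The first claim follows when $L\ge4$.
For the second, use $x\le2\log(1+x)$ on $[0,1]$ and $\det V_{t+1}=(1+\|A_t\|^2_{V_t^{-1}})\det V_t$.
\end{proof}

The Kiefer--Wolfowitz theorem \cite{KW}, \cite[Thm.~21.1]{LS20} states that a finite set spanning a linear space of dimension $m$ carries a probability $\pi$ such that $\varphi(x)^2\le m\int\varphi^2d\pi$, for every point $x$ of the set and every linear function $\varphi$.
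Apply it to $\{(1,a):a\in\cA\}$, where $\cA\subset\R^d$ is finite, and to affine functions of $a$ with $\pi$-mean zero. Since $4(d+1)\le6d$, we obtain a probability $\pi$ on $\cA$ whose covariance matrix satisfies
\begin{equation}\label{design}
\ip{a-a'}{x}^2\le 6d\,\|x\|^2_{\operatorname{Cov}(\pi)}\qquad\text{for all }a,a'\in\operatorname{conv}\cA,\ x\in\R^d .
\end{equation}
We call such a $\pi$ a \emph{design} for $\cA$.

\subsection{Nets}

\begin{lemma}\label{l:nets}
Let $\varepsilon\in(0,1]$.
\begin{itemize}
\item[(a)] The unit sphere of $\R^d$ has an $\varepsilon$-net with at most $(12/\varepsilon)^k$ points.
\item[(b)] Every nonempty compact convex $K\subset\Ball$ has a subset $X$ with at most $(12/\varepsilon)^k$ points such that $\max_{x\in X}\ip{x}{\theta}\ge\max_{x\in K}\ip{x}{\theta}-\varepsilon^2$ for all $\theta\in\Ball$.
\item[(c)] There is a set $\Theta\subset\Ball$ with at most $(L+1)(5/\varepsilon)^d$ points such that, whenever $e^{-L/2}\le|\theta|\le1$, some $\vartheta\in\Theta$ satisfies $|\vartheta-\theta|\le\varepsilon|\theta|$.
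\end{itemize}
\end{lemma}

Part (b) is the classical approximation of Dudley \cite{Dud} and of Bronshtein and Ivanov \cite{BI}. As we need the dependence on $d$, the proofs are given in the Appendix.

\subsection{Two levels of exponential weights}

Let $\Theta$ and $\cE$ be finite sets and let $0<\eta_0\le\eta$. For $G:\Theta\times\cE\to\R$ define
\[
F_G(\vartheta):=\frac1\eta\log\Big(\frac1{|\cE|}\sum_{e}e^{\eta G(\vartheta,e)}\Big),\qquad
\Phi(G):=\frac1{\eta_0}\log\Big(\frac1{|\Theta|}\sum_\vartheta e^{\eta_0F_G(\vartheta)}\Big).
\]
Then $\Phi(0)=0$ and, for all $\vartheta$ and $e$,
\begin{equation}\label{softmax}
G(\vartheta,e)\le\Phi(G)+\frac{\log|\cE|}{\eta}+\frac{\log|\Theta|}{\eta_0}.
\end{equation}
The \emph{weights} of $G$ are the probability $q(\vartheta,e)=q(\vartheta)q(e|\vartheta)$, with $q(\vartheta)\propto\exp(\eta_0F_G(\vartheta))$ and $q(e|\vartheta)\propto\exp(\eta G(\vartheta,e))$.
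We write $q[\cdot]$ for the average under $q$, and $q[\cdot|\vartheta]$ for the conditional average.

\begin{lemma}\label{l:weights}
Let $f:\Theta\to\R$ and $h:\Theta\times\cE\to\R$ satisfy $q[f]=0$, and $q[h|\vartheta]=0$ for every $\vartheta$. Then
\[
\Phi(G+f+h)-\Phi(G)\le\tfrac12\exp\big(\eta\max(|f|+|h|)\big)\,\big(\eta_0\,q[f^2]+\eta\,q[h^2]\big).
\]
\end{lemma}

\begin{proof}
Let $\psi(s)=e^s-1-s$, so that $0\le\psi(s)\le\frac12s^2e^{|s|}$. The left-hand side, multiplied by $\eta_0$, equals
\[
\log q\Big[e^{\eta_0f}\big(1+q[\psi(\eta h)|\vartheta]\big)^{\eta_0/\eta}\Big].
\]
We have $(1+z)^{\eta_0/\eta}\le1+\eta_0z/\eta$ for $z\ge0$, and $\log z\le z-1$. So this expression is at most
$q[\psi(\eta_0f)]+\frac{\eta_0}{\eta}q[e^{\eta_0f}\psi(\eta h)]$, and the bound on $\psi$ concludes the proof.
\end{proof}

\section{Statement of the problem and main results}

The game has $T$ rounds. In round $t$ the environment shows a nonempty finite set $\cA_t\subset\Ball$, of arbitrary cardinality.
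The learner draws $A_t\in\cA_t$ from a distribution $p_t$ and observes a reward $Y_t$.
A \emph{policy} specifies $p_t$ as a measurable function of $(\cA_s,A_s,Y_s)_{s<t}$ and $\cA_t$; it may depend on $d$ and $T$.
Let $\cF_t$ be the $\sigma$-field of all that has happened just before $A_t$ is drawn, including $\cA_t$ and any private randomness used so far by the environment. The conditional law of $A_t$ given $\cF_t$ is $p_t$.

\begin{hypothesis}[Rewards]\label{h:rew}
There is a deterministic $\theta\in\Ball$ such that $Y_t=\ip{A_t}{\theta}+\xi_t$, where
\[
\E[e^{s\xi_t}\mid\cF_t,A_t]\le e^{s^2/2}\qquad\text{for all }s\in\R .
\]
\end{hypothesis}

In particular $\xi_t$ has conditional mean zero and conditional variance at most one. The gap of a vector $a$ and the regret are
\[
\Delta_t(a):=\max_{b\in\cA_t}\ip{b-a}{\theta},\qquad \Reg:=\E\sum_{t\le T}\Delta_t(A_t).
\]
The function $\Delta_t$ is affine, and it takes values in $[0,2|\theta|]$ on $\operatorname{conv}\cA_t$.

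\begin{definition}
The \emph{adaptive} minimax regret $\Rad(d,T)$ is the infimum over policies of the supremum of $\Reg$ over all environments satisfying Hypothesis \ref{h:rew}.
The \emph{oblivious} minimax regret $\Robl(d,T)$ is obtained by restricting the supremum to deterministic sequences $(\cA_t)_{t\le T}$.
The \emph{announced} minimax regret $\Rann(d,T)$ is obtained by allowing, in addition, the policy to depend on the whole sequence.
\end{definition}

Clearly $\Rann\le\Robl\le\Rad$. We use finite sets only for convenience: replacing compact sets by finite $1/T$-nets changes the best total reward by at most $1$.

Our main result gives the adaptive minimax regret in every dimension.

\begin{theorem}[Adaptive action sets]\label{t:ad}
There are absolute constants $C$ and $L_0$ such that, for all $d\ge2$ and all $T$ with $L=\log(T/d^2)\ge L_0$,
\[
(d-1)\sqrt{TL}-Cd\sqrt T\ \le\ \Rad(d,T)\ \le\ (d-1)\sqrt{TL}+Cd\sqrt{T\log L}.
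\]
\end{theorem}

The second result concerns sets that are fixed before the game.

\begin{theorem}[Oblivious and announced action sets]\label{t:obl}
\leavevmode
\begin{itemize}
\item[(i)] Under the assumptions of Theorem \ref{t:ad}, $\ \Rann(d,T)\le(d-1)\sqrt{TL/2}+Cd\sqrt{T\log L}$.
\item[(ii)] Along any sequence of pairs $(d,T)$ with $d\to\infty$ and $T/d^2\to\infty$,
\[
\frac{\Robl(d,T)}{d\sqrt{T\log(T/d^2)}}\longrightarrow1,\qquad
\frac{\Rann(d,T)}{d\sqrt{T\log(T/d^2)}}\longrightarrow\frac1{\sqrt2}.
\]
\end{itemize}
\end{theorem}

Both theorems are proved in Section \ref{s:main}. All the lower bounds use independent standard Gaussian noise, so the statements also hold if the noise is known to be of this kind.

\begin{remark}
We do not determine the oblivious and announced constants in a \emph{fixed} dimension.
For $d\ge5$, Proposition \ref{p:obl} with $\kappa=d^{-1/2}$ shows that the limit points of $\Robl/\sqrt{T\log T}$ and of $\sqrt2\,\Rann/\sqrt{T\log T}$ lie between $d-C\sqrt d\log d$ and $d-1$.
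Our policy is explicit, but it keeps a number of weights exponential in $d$, and we make no claim of computational efficiency.
\end{remark}

\section{Regret upper bound}

An \emph{expert} is a rule that recommends in each round a probability on $\cA_t$, computed from what the learner knows at that time.
The regret $\Reg(e)$ of an expert $e$ is the expected sum, along the game played by the learner, of the averages of $\Delta_t$ under its recommendations.
Both upper bounds follow from the next statement.

\begin{proposition}\label{p:upper}
Let $\cE$ be a finite family of experts, and let $H\in[kL/4,kL]$ satisfy $\log|\cE|\le H$.
There is a policy such that, in every environment satisfying Hypothesis \ref{h:rew},
\[
\Reg\le\min_{e\in\cE}\Reg(e)+\sqrt{2kTH}+Cd\sqrt{T\log L}.
\]
\end{proposition}

\subsection{The policy}

Let $\Theta$ be the set of Lemma \ref{l:nets}(c) with $\varepsilon=L^{-4}$, so that $\log|\Theta|\le Cd\log L$. Its points serve as rough guesses of $\theta$. Set
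\[
\gamma:=L^{-2},\qquad \eta:=\sqrt{\frac{2H}{kT}},\qquad \eta_0:=\sqrt{\frac{\log L}{T}},
\]
and note that $\eta_0\le\eta\le\sqrt{2L/T}$. We start from $G_1=0$ on $\Theta\times\cE$. Round $t$ consists of the following steps, in which all selections are made measurably.

\begin{enumerate}
\item With the notation \eqref{ridge}, let $r_t^\pm(a):=\ip{a}{\hat\theta_t}\pm\beta\|a\|_{V_t^{-1}}$, and let $b_t$ maximise $r_t^-$ on $\cA_t$. The \emph{active set} is
\[
\cA_t':=\{a\in\cA_t:\ r_t^+(a)\ge r_t^-(b_t)\};
\]
it contains $b_t$. Let $a_t^\sharp$ maximise $\|a\|_{V_t^{-1}}$ on $\cA'_t$, and call $w_t:=\beta\|a_t^\sharp\|_{V_t^{-1}}$ the \emph{width}.

\item In the recommendation of each expert $e$, move the mass of the inactive actions to $b_t$. Call the result $\nu_t(e)$, and its mean $a_t(e)$.

\item Let $q_t$ be the weights of $G_t$, and let $\pi_t$ be a design for $\cA_t'$. Draw $A_t$ from
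\[
p_t:=(1-\gamma)\sum_{\vartheta,e}q_t(\vartheta,e)\,\nu_t(e)+\frac\gamma2\,\pi_t+\frac\gamma2\,\delta_{a_t^\sharp}.
\]

\item Let $m_t$ and $S_t$ be the mean and the covariance matrix of $p_t$. Let $\lambda_t$ be the smallest eigenvalue of $S_t$, with unit eigenvector $v_t$.
Put $\Pi_t:=v_tv_t^\top$ if $d\le L$, and $\Pi_t:=0$ if $d>L$. Define
\begin{align*}
Z_t&:=\hat\theta_t+\big(Y_t-\ip{A_t}{\hat\theta_t}\big)\,S_t^+(A_t-m_t),\\
Z_t(\vartheta)&:=(I-\Pi_t)Z_t+\mathbf 1\big\{\sqrt{\lambda_t}\,|\vartheta|\le4w_t\big\}\,\Pi_t\vartheta .
\end{align*}

\item Let $\bar a_t(\vartheta):=q_t[a_t|\vartheta]$ and $\bar a_t:=q_t[a_t]$. Put $G_{t+1}:=G_t+f_t+h_t$, where
\[
f_t(\vartheta):=\ip{\bar a_t(\vartheta)-\bar a_t}{Z_t},\qquad h_t(\vartheta,e):=\ip{a_t(e)-\bar a_t(\vartheta)}{Z_t(\vartheta)} .
\]
\end{enumerate}

By construction, $f_t$ and $h_t$ satisfy the centring assumptions of Lemma \ref{l:weights}, and $\Pi_t$ commutes with $S_t$.
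When $d>L$ we discard no direction, because the difference between $d$ and $d-1$ is then absorbed by the error term.

\subsection{Active actions}

The covariance of a mixture dominates the corresponding mixture of covariances. We use this twice.
First, $S_t\succeq\frac\gamma2\operatorname{Cov}(\pi_t)$. With $\Lambda:=\sqrt{12d/\gamma}$, inequality \eqref{design} therefore gives
\begin{equation}\label{lev}
|\ip{a-a'}{x}|\le\Lambda\|x\|_{S_t}\qquad\text{for all }a,a'\in\operatorname{conv}\cA_t',\ x\in\R^d .
\end{equation}
Second, $S_t$ dominates $1-\gamma$ times the covariance of $a_t(e)$ under $q_t$. By the law of total variance, for all $x\in\R^d$,
\begin{equation}\label{totalvar}
q_t\big[\ip{\bar a_t(\vartheta)-\bar a_t}{x}^2\big]+q_t\big[\ip{a_t(e)-\bar a_t(\vartheta)}{x}^2\big]\le\frac{\|x\|_{S_t}^2}{1-\gamma}.
\end{equation}

Let $\tau$ be the first $t\le T$ with $\|\hat\theta_t-\theta\|_{V_t}>\beta$, and let $\tau=T+1$ if there is none.
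The event $\{t<\tau\}$ belongs to $\cF_t$, and $\Prob(\tau\le T)\le e^{-L}$ by Lemma \ref{l:conf}.

\begin{lemma}\label{l:active}
On $\{t<\tau\}$ the following hold.
\begin{itemize}
\item[(a)] Every inactive $a\in\cA_t$ satisfies $\ip{a}{\theta}<\ip{b_t}{\theta}$.
\item[(b)] Every $a\in\cA'_t$ satisfies $|\ip{a}{\theta-\hat\theta_t}|\le w_t$ and $\Delta_t(a)\le4w_t$.
\item[(c)] $\|\hat\theta_t\|_{S_t}\le w_t$ and $\sqrt{\lambda_t}\,|\theta|\le2w_t$.
\end{itemize}
Moreover, without restriction to this event,
\begin{equation}\label{widths}
w_t\le2\sqrt L,\qquad \E\sum_{t\le T}w_t^2\le32\,d^2L^4,\qquad \gamma\,\E\sum_{t\le T}w_t\le6d\sqrt T .
\end{equation}
\end{lemma}

\begin{proof}
On $\{t<\tau\}$ we have $r_t^-(a)\le\ip{a}{\theta}\le r_t^+(a)$ for all $a$. This gives (a) and the first part of (b). In particular every optimal action is active.
For $a,a'\in\cA_t'$,
\[
\ip{a}{\hat\theta_t}+w_t\ge r_t^+(a)\ge r_t^-(b_t)\ge r_t^-(a')\ge\ip{a'}{\hat\theta_t}-w_t .
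\]
So the oscillation of $\ip{\cdot}{\hat\theta_t}$ on $\cA_t'$ is at most $2w_t$, and that of $\ip{\cdot}{\theta}$ is at most $4w_t$. This completes (b).
A standard deviation is at most half the oscillation, and $p_t$ is carried by $\cA'_t$. Hence $\|\hat\theta_t\|_{S_t}\le w_t$ and $\sqrt{\lambda_t}|\theta|\le\|\theta\|_{S_t}\le2w_t$.

The first bound in \eqref{widths} follows from $V_t\succeq dI$.
The action $a_t^\sharp$ is played with probability at least $\gamma/2$, so $w_t^2\le\frac{2\beta^2}{\gamma}\E[\|A_t\|^2_{V_t^{-1}}|\cF_t]$, and Lemma \ref{l:conf} gives the second bound.
The third follows by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Bias and variance}

We first check that a good guess introduces almost no bias.

\begin{lemma}\label{l:bias}
Let $\vartheta_*\in\Theta$ satisfy $|\vartheta_*-\theta|\le L^{-4}|\theta|$. On $\{t<\tau\}$, for every $e\in\cE$,
\[
\ip{a_t(e)-\bar a_t}{\theta}\le\E\big[f_t(\vartheta_*)+h_t(\vartheta_*,e)\,\big|\,\cF_t\big]+7\gamma w_t .
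\]
\end{lemma}

\begin{proof}
We have $\E[Z_t|\cF_t]=\hat\theta_t+S_t^+S_t(\theta-\hat\theta_t)\in\theta+\ker S_t$.
By Lemma \ref{l:active}(c), $\sqrt{\lambda_t}|\vartheta_*|\le2\sqrt{\lambda_t}|\theta|\le4w_t$, so the indicator in Step 4 equals one.
Since $I-\Pi_t$ preserves $\ker S_t$,
\[
\E[Z_t(\vartheta_*)|\cF_t]\in\theta+\Pi_t(\vartheta_*-\theta)+\ker S_t .
\]
By \eqref{lev}, $\ker S_t$ is orthogonal to all differences of points of $\operatorname{conv}\cA'_t$. Therefore
\[
\E\big[f_t(\vartheta_*)+h_t(\vartheta_*,e)\,\big|\,\cF_t\big]=\ip{a_t(e)-\bar a_t}{\theta}+\ip{a_t(e)-\bar a_t(\vartheta_*)}{\Pi_t(\vartheta_*-\theta)} .
\]
The last term vanishes if $d>L$. If $d\le L$, then $\Lambda\le\sqrt{12}\,L^{3/2}$, and by \eqref{lev} and Lemma \ref{l:active}(c) the modulus of this term is at most
$\Lambda\sqrt{\lambda_t}\,L^{-4}|\theta|\le2\Lambda L^{-4}w_t\le7\gamma w_t$.
\end{proof}

In the next estimate the dimension enters the main term only through $k':=\tr(I-\Pi_t)$. This equals $k$ if $d\le L$, and $k+1$ otherwise.

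\begin{lemma}\label{l:var}
On $\{t<\tau\}$,
\[
\E\big[\Phi(G_{t+1})-\Phi(G_t)\,\big|\,\cF_t\big]\le\frac{\eta k'}2+C\eta d\Big(\gamma+\frac{w_t^2}{\gamma}\Big)+C\eta_0d .
\]
\end{lemma}

\begin{proof}
We omit the index $t$. Put
\[
\ell_1:=\|S^+(A-m)\|_S,\qquad \ell_2:=\|(I-\Pi)S^+(A-m)\|_S .
\]
As $\Pi$ commutes with $S$, the map $I-\Pi$ does not increase $\|\cdot\|_S$, and
\[
\E[\ell_1^2|\cF]=\tr(S^+S)\le d,\qquad \E[\ell_2^2|\cF]=\tr\big((I-\Pi)S^+S\big)\le k'.
\]
Also $\ell_1^2=\ip{A-m}{S^+(A-m)}\le\Lambda\ell_1$ by \eqref{lev}, so that $\ell_2\le\ell_1\le\Lambda$.
Lemma \ref{l:active} gives $|Y-\ip{A}{\hat\theta}|\le|\xi|+w$ and $\|\hat\theta\|_S\le w$. Hence
\begin{equation}\label{Znorm}
\|Z\|_S\le|\xi|\ell_1+w(\ell_1+1),\qquad \|(I-\Pi)Z\|_S\le|\xi|\ell_2+w(\ell_2+1).
\end{equation}
Finally, $Z(\vartheta)=(I-\Pi)Z+s(\vartheta)v$ for a scalar $s(\vartheta)$ with $\sqrt\lambda\,|s(\vartheta)|\le4w$.

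\emph{Uniform bound.} By \eqref{lev}, \eqref{Znorm} and $w\le2\sqrt L$,
\[
|f|+|h|\le\Lambda\big(2\|Z\|_S+4w\big)\le8\Lambda^2(|\xi|+w)\le16\Lambda^2\sqrt L\,(1+|\xi|).
\]
Now $16\eta\Lambda^2\sqrt L\le CL^3e^{-L/2}\le\gamma$. So the exponential factor in Lemma \ref{l:weights} is at most $D:=\exp(\gamma(1+|\xi|))$.
Since $D-1\le\gamma(1+|\xi|)e^{1+|\xi|}$, Hypothesis \ref{h:rew} implies
\begin{equation}\label{Dmom}
\E[D|\cF,A]\le C,\qquad \E[\xi^2D|\cF,A]\le1+C\gamma .
\end{equation}

\emph{Second moments.} By \eqref{totalvar}, $q[f^2]\le\|Z\|_S^2/(1-\gamma)$. With \eqref{Znorm} and \eqref{Dmom} this gives
\[
\E\big[D\,q[f^2]\,\big|\,\cF\big]\le Cd(1+w^2).
\]
Next, \eqref{totalvar} with $x=v$ yields
\[
q\big[s(\vartheta)^2\ip{a(e)-\bar a(\vartheta)}{v}^2\big]\le\frac{\lambda\max_\vartheta s(\vartheta)^2}{1-\gamma}\le\frac{16w^2}{1-\gamma}.
\]
We combine this with \eqref{totalvar} for $x=(I-\Pi)Z$, using the triangle inequality in $L^2(q)$ and then \eqref{Znorm}:
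\[
(1-\gamma)\,q[h^2]\le\big(|\xi|\ell_2+w(\ell_2+5)\big)^2\le(1+\gamma)\xi^2\ell_2^2+(1+\gamma^{-1})w^2(\ell_2+5)^2 .
\]
As $\ell_2$ is determined by $\cF$ and $A$, the bounds \eqref{Dmom} give
\[
\E\big[D\,q[h^2]\,\big|\,\cF\big]\le k'+Cd\gamma+Cdw^2/\gamma .
\]
The claim follows from Lemma \ref{l:weights} and $\eta_0\le\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:upper}]
If $|\theta|<e^{-L/2}$, every policy has regret at most $2T|\theta|\le2d\sqrt T$. Otherwise $\Theta$ contains a point $\vartheta_*$ as in Lemma \ref{l:bias}. Fix $e\in\cE$.

The rounds $t\ge\tau$ contribute at most $2T\,\Prob(\tau\le T)\le2d^2$ to the regret. On $\{t<\tau\}$, Lemma \ref{l:active}(b) gives
\[
\E[\Delta_t(A_t)|\cF_t]\le\Delta_t(\bar a_t)+4\gamma w_t=\Delta_t(a_t(e))+\ip{a_t(e)-\bar a_t}{\theta}+4\gamma w_t .
\]
By Lemma \ref{l:active}(a), $\Delta_t(a_t(e))$ is at most the average gap of the original recommendation of $e$.
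We sum over $t<\tau$ and use Lemma \ref{l:bias} and \eqref{widths}. Since $d^2\le d\sqrt T$, we get
\[
\Reg\le\Reg(e)+\E\,G_\tau(\vartheta_*,e)+Cd\sqrt T .
\]
All the terms are integrable, by the uniform bound in the proof of Lemma \ref{l:var}. By \eqref{softmax}, Lemma \ref{l:var} and \eqref{widths},
\[
\E\,G_\tau(\vartheta_*,e)\le\Big(\frac H\eta+\frac{\eta kT}2\Big)+\frac{\eta(k'-k)T}2+C\eta d\big(\gamma T+d^2L^6\big)+\Big(\frac{\log|\Theta|}{\eta_0}+C\eta_0dT\Big).
\]
The first term equals $\sqrt{2kTH}$.
The second vanishes unless $d>L$, in which case it is at most $\sqrt{LT}\le d\sqrt T$.
In the third, $d^2L^6=TL^6e^{-L}\le\gamma T$, so this term is at most $Cd\sqrt T$.
The last is at most $Cd\sqrt{T\log L}$.
\end{proof}

\section{Regret lower bound}

In this section the noise variables $\xi_t$ are independent standard Gaussians. We fix an arbitrary policy and let it play against a random environment.

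\subsection{A quadratic game}

The construction depends on a prior precision $P_0>0$, a horizon $T'\le T$, deterministic curvatures $\mu_t>0$ and random centres $c_t\in\R^k$, for $t\le T'$. Let
\[
\theta:=(\tfrac12,y),\qquad y\sim\mathcal N(0,P_0^{-1}I_k),\qquad \rho_t:=\min\Big\{\frac12,\frac1{4\mu_t}\Big\}.
\]
Choose a finite subset $U_t$ of the ball $\{u\in\R^k:|u|\le\rho_t\}$ that contains $0$ and is a $(\mu_tT)^{-1/2}$-net of this ball. If $t\le T'$ and $|c_t|\le1$, the action set is
\[
\cA_t:=\Big\{\mu_t\big(-2\ip{u}{c_t}-|u|^2,\ u\big):\ u\in U_t\Big\}.
\]
It lies in $\Ball$, since its points have norm at most $\mu_t\rho_t(2+\frac12+1)\le1$. In all other rounds we set $\cA_t:=\{0\}$, which corresponds to $u=0$.

Let $u_t$ be the value of $u$ chosen by the learner, and put $x_t:=c_t+u_t$. The mean reward is
\begin{equation}\label{reward}
\ip{A_t}{\theta}=\mu_t\Big(\ip{u_t}{y-c_t}-\frac{|u_t|^2}2\Big)=\frac{\mu_t}2\Big(|y-c_t|^2-|x_t-y|^2\Big).
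\end{equation}
We compare the regret with the quadratic cost
\[
Q:=\frac12\sum_{t\le T'}\mu_t\,\E|x_t-y|^2 .
\]

The centres will be functions of the past of the game and of \emph{side observations} $y+p^{-1/2}\zeta$. Here $\zeta$ is a fresh standard Gaussian vector and $p>0$ is a deterministic precision.
Conditionally on a value of $y$ with $|y|\le\frac12$, we thus have an environment satisfying Hypothesis \ref{h:rew}.
If the centres are functions of the side observations alone, then conditioning on these as well gives an oblivious environment.
If the centres are zero, the sets are deterministic and may be announced.

\begin{lemma}\label{l:reduction}
Assume that $P_0\ge32kL$ and that, for each $t\le T'$, the variable $|y-c_t|^2$ is stochastically dominated by $\rho_t^2\chi_k^2/(8kL)$.
Then the worst-case regret of the policy, over the corresponding class of environments, is at least $Q-d^2$.
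\end{lemma}

\begin{proof}
Gaps are nonnegative, so the worst-case regret is at least $\E[\mathbf 1\{|y|\le\frac12\}\sum_{t\le T'}\Delta_t(A_t)]$.
On the event $\Omega_t:=\{|y|\le\frac12,\ |y-c_t|\le\rho_t\}$ we have $|c_t|\le1$, and $U_t$ contains a point within $(\mu_tT)^{-1/2}$ of $y-c_t$. By \eqref{reward},
\[
\Delta_t(A_t)\ge\frac{\mu_t}2|x_t-y|^2-\frac1T\qquad\text{on }\Omega_t .
\]
Since $\E e^{\chi_k^2/4}=2^{k/2}$, we have $\Prob(\Omega_t^c)\le2\,\Prob(\chi_k^2>8kL)\le2(\sqrt2\,e^{-2L})^k\le4e^{-2L}$.
Furthermore $\frac{\mu_t}2|x_t-y|^2\le\mu_t(\rho_t^2+|y-c_t|^2)$, and the $L^2$ norm of this variable is at most $2\mu_t\rho_t^2\le\frac14$.
By the Cauchy--Schwarz inequality its expectation on $\Omega_t^c$ is at most $e^{-L}/2$.
The total loss with respect to $Q$ is therefore at most $1+Te^{-L}/2\le d^2$.
\end{proof}

Two more facts will be used. By \eqref{reward}, observing $Y_t$ amounts to observing $\mu_t\ip{u_t}{y}+\xi_t$, and the probabilities with which the policy chooses its actions cancel in Bayes' formula.
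So, given the rounds played and the side observations made up to some time, $y$ is Gaussian with precision matrix
\begin{equation}\label{post}
J=PI+\sum_s\mu_s^2\,u_su_s^\top .
\end{equation}
The sum runs over those rounds, and $P$ is $P_0$ plus the precisions of those side observations.

Secondly, let $J$ be positive definite, let $N$ be an orthogonal projection and let $v>0$. Expanding the squared Frobenius norm of $J^{-1/2}-J^{1/2}N/v$ gives
\begin{equation}\label{trace}
\tr J^{-1}\ge\frac{2\tr N}{v}-\frac{\tr(NJN)}{v^2}.
\end{equation}

\subsection{Adaptive action sets}

\begin{proposition}\label{p:ad}
$\Rad(d,T)\ge k\sqrt{TL}-Cd\sqrt T$.
\end{proposition}

\begin{proof}
Take $T'=T$, $P_0=128dL$ and $\mu_1=P_0/\sqrt T=128Le^{-L/2}<1$. Define $\kappa\in(0,1)$ by $(1-\kappa)^T=\mu_1^2$, and put
\[
\mu_t:=\mu_1(1-\kappa)^{-(t-1)}\le\frac1{\mu_1},\qquad P_t:=P_0(1+\mu_t^2)\qquad(1\le t\le T).
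\]
At the start of round $t$ the environment makes a side observation of precision $P_t-P_{t-1}$. It then takes for $c_t$ the posterior mean of $y$.
By \eqref{post}, $y-c_t$ is conditionally a centred Gaussian vector with precision
\[
J_t=P_tI+\sum_{s<t}\mu_s^2u_su_s^\top\succeq P_tI .
\]
Since $\rho_t^2P_t\ge P_0/16\ge8kL$, Lemma \ref{l:reduction} applies.

The choice $u_t$ is conditionally independent of $y$, so $\E|x_t-y|^2=\E|u_t|^2+\E\tr J_t^{-1}$.
Inequality \eqref{trace} with $N=I$ and $v=\mu_t/\sqrt\kappa$ gives
\[
\frac{\mu_t}2\tr J_t^{-1}\ge k\sqrt\kappa-\frac{\kappa}{2\mu_t}\Big(kP_t+\sum_{s<t}\mu_s^2|u_s|^2\Big).
\]
We sum over $t$, using the geometric series bounds $\sum_{t\ge s}\kappa/\mu_t\le1/\mu_s$ and $\sum_{t\le T}\kappa\mu_t\le\mu_T$.
The terms involving $u_s$ total at most $\frac12\sum_s\mu_s|u_s|^2$, whose expectation is exactly the remaining part of $Q$. Therefore
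\[
Q\ge kT\sqrt\kappa-\frac{kP_0}2\Big(\frac1{\mu_1}+\mu_T\Big)\ge kT\sqrt\kappa-k\sqrt T .
\]
Finally, $\kappa=1-e^{-\ell/T}$ with $\ell=L-2\log(128L)$. As $\ell^2\le T$, we have $T^2\kappa\ge T\ell-\ell^2/2\ge T(\ell-1)$.
The claim follows from $\sqrt{\ell-1}\ge\sqrt L-C$ and $d^2\le d\sqrt T$.
\end{proof}

\subsection{Action sets fixed in advance}

Now the centre cannot follow the posterior mean. The vector $u_t$ is then nonzero even if the learner simply plays its best estimate of $y$, and this provides information at no cost.
We remove this information by means of the projection in \eqref{trace}.

\begin{proposition}\label{p:obl}
Let $\kappa\in(0,\frac12)$ and $r:=\lceil3\kappa^{-1}\log(1/\kappa)\rceil$. There is $L_\kappa$, depending only on $\kappa$, such that for all $d\ge2$ and $L\ge L_\kappa$,
\[
\Robl(d,T)\ge\big((1-6\kappa)k-r\big)\sqrt{TL},\qquad \Rann(d,T)\ge\big((1-6\kappa)k-r\big)\sqrt{TL/2}.
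\]
\end{proposition}

\begin{proof}
We may assume that $(1-6\kappa)k>r$. Note that $(1-\kappa)^r\le\kappa^3$.

\emph{Step 1: construction.} We use $B$ consecutive blocks $I_1,\dots,I_B$ of $n:=\lfloor T/B\rfloor$ rounds each, so that $T'=nB$.
Curvatures, radii and centres are constant on each block, and we index them by the block. Put
\[
P_0:=dL^2,\qquad \mu_1:=P_0/\sqrt T=L^2e^{-L/2},\qquad \mu_b:=\mu_1(1-\kappa)^{-(b-1)} .
\]
In the oblivious case let $\mu_*:=1/\mu_1$ and $L_*:=L$. In the announced case let $\mu_*:=\frac12$ and $L_*:=L/2$.
We take for $B$ the largest integer with $\mu_B\le\mu_*$.
We have $\log(\mu_*/\mu_1)=L_*-O(\log L)$ and $\kappa\le|\log(1-\kappa)|\le\kappa/(1-\kappa)$, whence
\[
(1-\kappa)(L_*-C\log L)\le B\kappa\le L+1 .
\]
Put $\alpha:=\sqrt{n/\kappa}$. Since $T\ge e^L$, for $L\ge L_\kappa$ we get
\begin{equation}\label{blocks}
\alpha^2\ge\frac T{4L},\qquad B\sqrt{n\kappa}\ge(1-\kappa)\sqrt{TL_*}.
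\end{equation}

In the announced case we take $c_b:=0$. Then $\rho_b=\frac12$ and Lemma \ref{l:reduction} applies.
In the oblivious case $c_b$ is itself a side observation, made at the start of block $b$, with precision $p_b:=\kappa^2\alpha\mu_b$.
As $\mu_1\le\mu_b\le1/\mu_1$, we have
\[
\rho_b^2p_b\ge\frac{\kappa^2\alpha\mu_1}{16}\ge\frac{\kappa^2dL^{3/2}}{32}\ge8kL ,
\]
so Lemma \ref{l:reduction} applies again.
In both cases the scalar precision $P_b$ accumulated by the end of block $b$, and the centres, satisfy
\begin{equation}\label{side}
P_b\le P_0+\kappa\alpha\mu_b,\qquad \E|c_i-c_b|^2\le\frac{2k}{\kappa^2\alpha\mu_i}\quad(i\le b).
\end{equation}

\emph{Step 2: the cost of a block.} Let $\hat y_b$ and $J_b$ be the posterior mean and precision of $y$ at the \emph{end} of block $b$.
If $t$ lies in one of the first $b$ blocks, then $x_t$ is known at that time, and hence
\begin{equation}\label{pyth}
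\E|x_t-y|^2=\E|x_t-\hat y_b|^2+\E\tr J_b^{-1}.
\end{equation}
Let $Q_b$ be the contribution of block $b$ to $Q$, and let $X_b:=\sum_{t\in I_b}\E|x_t-\hat y_b|^2$.
Let $N_b$ be the orthogonal projection onto the orthogonal complement of the vectors $\hat y_i-c_i$ with $i\ge1$ and $b-r<i\le b$. Then $\tr N_b\ge k-r$.
By \eqref{pyth}, and by \eqref{trace} with $v=\alpha\mu_b$,
\begin{equation}\label{Qb}
Q_b\ge\frac{\mu_bX_b}2+(k-r)\sqrt{n\kappa}-\frac{\kappa}{2\mu_b}\E\tr(N_bJ_bN_b).
\end{equation}

\emph{Step 3: the projected information.} By \eqref{post},
\[
\tr(N_bJ_bN_b)\le kP_b+\sum_{i\le b}\mu_i^2\sum_{t\in I_i}|N_b(x_t-c_i)|^2 .
\]
For a recent block, $b-r<i\le b$, we have $N_b(x_t-c_i)=N_b(x_t-\hat y_i)$.
For an old block, $i\le b-r$, we use $N_b(\hat y_b-c_b)=0$ to write $N_b(x_t-c_i)=N_b(x_t-\hat y_b+c_b-c_i)$. Then \eqref{pyth} and \eqref{side} give
\[
\E|N_b(x_t-c_i)|^2\le2\,\E|x_t-y|^2+\frac{4k}{\kappa^2\alpha\mu_i}.
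\]
Since $n/\alpha=\kappa\alpha=\sqrt{n\kappa}$, we conclude that
\[
\E\tr(N_bJ_bN_b)\le kP_0+k\sqrt{n\kappa}\,\mu_b+\sum_{i\le b}\mu_i^2X_i+4\sum_{i\le b-r}\mu_i\Big(Q_i+\frac{k\sqrt{n\kappa}}{\kappa^2}\Big).
\]

\emph{Step 4: summation.} We have $\sum_{b\ge i}\kappa/\mu_b\le1/\mu_i$ and $\sum_{b\ge i+r}\kappa/\mu_b\le\kappa^3/\mu_i$. Therefore
\[
\sum_{b\le B}\frac{\kappa}{2\mu_b}\E\tr(N_bJ_bN_b)\le\frac{k\sqrt T}2+\frac{\kappa}2\,kB\sqrt{n\kappa}+\frac12\sum_{i\le B}\mu_iX_i+2\kappa^3Q+2\kappa\,kB\sqrt{n\kappa}.
\]
All these quantities are finite. When we sum \eqref{Qb} over $b$, the terms $X_i$ cancel and leave
\[
(1+2\kappa^3)\,Q\ge\big((1-3\kappa)k-r\big)B\sqrt{n\kappa}-\frac{k\sqrt T}2 .
\]
By \eqref{blocks} and $2\kappa^3\le\kappa$, it follows that $Q\ge((1-5\kappa)k-r)\sqrt{TL_*}-k\sqrt T/2$.
For $L\ge L_\kappa$ we have $k\sqrt T/2+d^2\le\kappa k\sqrt{TL_*}$, and Lemma \ref{l:reduction} finishes the proof.
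\end{proof}

\subsection{Proofs of the main results}\label{s:main}

It remains to choose the experts and to put the bounds together.

\begin{proof}[Proof of Theorem \ref{t:ad}]
The lower bound is Proposition \ref{p:ad}.

For the upper bound, take the net of Lemma \ref{l:nets}(a) with $\varepsilon=e^{-L/2}$. To each of its points $z$ attach the expert that recommends a maximiser $a_t^z$ of $\ip{\cdot}{z}$ on $\cA_t$.
We may assume $\theta\ne0$. If $z$ is within $\varepsilon$ of $\theta/|\theta|$, then for every $a\in\cA_t$
\[
\ip{a-a_t^z}{\theta}\le|\theta|\,\ip{a-a_t^z}{\theta/|\theta|-z}\le2\varepsilon .
\]
So this expert has regret at most $2\varepsilon T=2d\sqrt T$, however the sets are produced.
Proposition \ref{p:upper} applies with $H=k(L/2+3)$, and $\sqrt{2kTH}=k\sqrt{T(L+6)}\le k\sqrt{TL}+3k\sqrt T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:obl}]
(i) The learner knows the Minkowski average $K:=\frac1T\sum_{t\le T}\operatorname{conv}\cA_t\subset\Ball$, and the best total reward is $T\max_{x\in K}\ip{x}{\theta}$.
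Let $X$ be given by Lemma \ref{l:nets}(b) with $\varepsilon=e^{-L/4}$.
Write each $x\in X$ as $\frac1T\sum_tx^{(t)}$ with $x^{(t)}\in\operatorname{conv}\cA_t$, and attach to it an expert that recommends in round $t$ a probability with mean $x^{(t)}$.
For every $\theta\in\Ball$, one of these experts has regret at most $\varepsilon^2T=d\sqrt T$.
Proposition \ref{p:upper} applies with $H=k(L/4+3)$, and $\sqrt{2kTH}\le k\sqrt{TL/2}+3k\sqrt T$.

(ii) The upper limits follow from (i), from Theorem \ref{t:ad} and from $\Robl\le\Rad$.
For fixed $\kappa$, the numbers $r$ and $L_\kappa$ in Proposition \ref{p:obl} do not depend on $d$ or $T$.
So the lower limits of the two ratios are at least $1-6\kappa$ and $(1-6\kappa)/\sqrt2$, respectively. We conclude by letting $\kappa\downarrow0$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{l:nets}]
(a) A maximal $\varepsilon$-separated subset of the sphere is an $\varepsilon$-net. The open balls of radius $\varepsilon/2$ around its points are disjoint and lie between the spheres of radii $1\pm\varepsilon/2$. Their number is therefore at most
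\[
\frac{(1+\varepsilon/2)^d-(1-\varepsilon/2)^d}{(\varepsilon/2)^d}\le2d\Big(1+\frac2\varepsilon\Big)^{k}\le\Big(\frac{12}\varepsilon\Big)^k ,
\]
where we used $2d\le4^k$.

(b) Let $X$ consist of the nearest points in $K$ to the vectors $2z$, with $z$ in the net of (a). It suffices to consider $|\theta|=1$.
Let $x_*$ maximise $\ip{\cdot}{\theta}$ on $K$, and choose $s>0$ such that $z_*:=x_*+s\theta$ has norm $2$. Then $s\ge1$.
Pick $z$ in the net with $|z_*-2z|\le2\varepsilon$, and let $x\in X$ be the nearest point of $K$ to $2z$. By convexity $\ip{2z-x}{x_*-x}\le0$, and so
\[
s\ip{\theta}{x_*-x}=\ip{z_*-2z}{x_*-x}+\ip{2z-x}{x_*-x}-|x_*-x|^2\le2\varepsilon|x_*-x|-|x_*-x|^2\le\varepsilon^2 .
\]

(c) For each integer $0\le i\le L$, take a maximal $\varepsilon2^{-i-1}$-separated subset of $2^{-i}\Ball$. By comparison of volumes it has at most $(1+4/\varepsilon)^d\le(5/\varepsilon)^d$ points. Let $\Theta$ be the union of these sets.
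If $e^{-L/2}\le|\theta|\le1$, then $2^{-i-1}<|\theta|\le2^{-i}$ for one of these $i$, and the corresponding set contains a point within $\varepsilon|\theta|$ of $\theta$.
\end{proof}

\end{document}
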